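\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The Hopf-Laplace equation]{The Hopf-Laplace equation:\\
a short proof of Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

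\begin{abstract}
A mapping that is stationary for the Dirichlet integral under changes of the
independent variable solves the Hopf-Laplace equation, but it may fail to be
harmonic. Cristina, Iwaniec, Kovalev and Onninen showed that the solutions known
as Hopf deformations are nevertheless locally Lipschitz. We derive their
theorem, with a smaller constant, from the Dirichlet principle and orthogonality
in $\LL^2$. The proof needs neither topology nor quasiregular mappings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X\subset\C$ be a domain. Two quadratic expressions in the complex
derivatives of a mapping $h\in\W^{1,2}(\X)$ will concern us, the Dirichlet energy
\[
\E_\X[h]=\iint_\X\abs{Dh}^2,\qquad
\abs{Dh}^2=2\left(\abs{h_z}^2+\abs{h_{\bar z}}^2\right),
\]
and the Hopf product $\varphi=h_z\overline{h_{\bar z}}$. They are linked by the
\emph{inner variation}. If $\eta\in\mathscr C^\infty_\circ(\X)$ and
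$\epsilon\in\C$ is small, then $\chi_\epsilon(z)=z+\epsilon\,\eta(z)$ is a
diffeomorphism of $\X$ onto itself, and a change of variables gives
\begin{equation}\label{inner}
\E_\X[h\circ\chi_\epsilon^{-1}]
=\E_\X[h]-8\re\Big(\epsilon\iint_\X\varphi\,\eta_{\bar z}\Big)
+O(\abs{\epsilon}^2).
\end{equation}
By Weyl's lemma, the linear term vanishes for all $\eta$ exactly when $h$ solves
the \emph{Hopf-Laplace equation}
\begin{equation}\label{hopf}
h_z\overline{h_{\bar z}}=\varphi\quad\text{a.e.,}\qquad
\varphi\ \text{holomorphic in }\X.
\end{equation}
Harmonic mappings are solutions, but there are much rougher ones.

\begin{example}
The function $h(z)=\abs{\re z}$ satisfies~\eqref{hopf} with $\varphi\equiv1/4$,
and its Jacobian $J_h=\abs{h_z}^2-\abs{h_{\bar z}}^2$ vanishes a.e. It is
Lipschitz and not $\mathscr C^1$. When $J_h$ is allowed to change sign, even the
Lipschitz property can be lost~\cite[Example~1.1]{CIKO}.
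\end{example}

\subsection{Hopf deformations}
The following terminology is taken from Cristina, Iwaniec, Kovalev and
Onninen~\cite{CIKO}. Let $\X$ and $\Y$ be bounded domains of the same finite
connectivity, with a fixed matching of their boundary components.

\begin{definition}
A mapping $h\in\W^{1,2}(\X)$ is a \emph{deformation} if
\begin{itemize}
\item $J_h\ge0$ a.e.\ and $\iint_\X J_h\le\abs{\Y}$;
\item there are homeomorphisms $h_k$ of $\X$ onto $\Y$, respecting the matching,
such that $h_k\to h$ locally uniformly and
$\dist(h_k,\partial\Y)\to\dist(h,\partial\Y)$ uniformly.
\end{itemize}
One speaks of a \emph{Hopf deformation} if, in addition, \eqref{hopf} holds, and
of a \emph{minimal deformation} if no deformation has smaller energy.
\end{definition}

Both conditions survive composition with $\chi_\epsilon^{-1}$, which preserves
orientation and is the identity near $\partial\X$. Hence, by~\eqref{inner},
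minimal deformations are Hopf deformations.

\subsection{Lipschitz regularity}
The main result of~\cite{CIKO}, Theorem~1.14 there, says that Hopf deformations
are locally Lipschitz. Its quantitative form~\cite[(7.2)]{CIKO} is
inequality~\eqref{bound} below with the constant $72$. Our purpose is to give a
short proof of the following statement, which contains both.

\begin{theorem}\label{main}
Let $\X\subsetneq\C$ be a domain, and let $h\in\W^{1,2}(\X)$ be a solution
of~\eqref{hopf} with $J_h\ge0$ a.e. Then
\begin{equation}\label{bound}
\abs{Dh(a)}\le 11\,\frac{\norm{Dh}_{\LL^2(\X)}}{\dist(a,\partial\X)}
\qquad\text{for a.e. }a\in\X.
\end{equation}
Consequently all Hopf deformations, the minimal deformations among them, are
locally Lipschitz.
\end{theorem}

The original proof starts from the harmonicity of $h$ in
$h^{-1}(\Y)$~\cite[Theorem~1.12]{CIKO}, which requires approximation of monotone
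mappings by diffeomorphisms, the trajectory structure of $\varphi\,dz^2$, and an
inequality of Reich--Strebel type. An improved isoperimetric inequality then
handles the rest of $\X$. That harmonicity theorem is neither used nor reproved
here.

The closest earlier work, and the simplest proof known to us, is due to Iwaniec,
Kovalev and Onninen~\cite[\S4]{IKO}. They already showed that $h$ need not be a
deformation. They subtract $h$ from the explicit solutions
$\lambda z+\overline{\Phi(z)/\lambda}$, where $\Phi'=\varphi$, and observe that
the differences are quasiregular for large $\abs{\lambda}$. Since nonconstant
quasiregular mappings are open and discrete, a degree argument makes the
differences injective on a fixed disk. A further continuity argument in
$\lambda$ then bounds the difference quotients of $h$. Such families of solutions
also appear in the recent work of Guerra and Tione~\cite[\S6.3]{GT}.

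The paper~\cite{IKO} goes on to treat a general class of first order equations.
A few more lines of our argument cover these as well, and allow Dini continuity
in $z$ in place of H\"older continuity.

\begin{theorem}\label{general}
Let $M>0$, and let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing with
$\int_0^1\omega(t)\,dt/t<\infty$. Suppose that $\HH(z,\xi)$, defined for $z\in\X$
and $\abs{\xi}>M$, satisfies $\abs{\HH}\le M$ and
\begin{equation}\label{structure}
\abs{\HH(z_1,\xi_1)-\HH(z_2,\xi_2)}
\le\omega(\abs{z_1-z_2})+\tfrac1{12}\abs{\xi_1-\xi_2}.
\end{equation}
If $h\in\W^{1,2}(\X)$ has $J_h\ge0$ a.e., and $h_{\bar z}=\HH(z,h_z)$ a.e.\ on the
set where $\abs{h_z}>M$, then $h$ has a locally Lipschitz representative.
\end{theorem}

In~\cite[Theorem~1.2]{IKO} the function $\HH$ is bounded, H\"older continuous in
$z$, and Lipschitz in $1/\xi$, so the hypotheses above hold once $M$ is large
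enough. The choice $\HH(z,\xi)=\overline{\varphi(z)/\xi}$ covers all mappings with
nonnegative Jacobian whose Hopf product is bounded and Dini continuous.

Here is the plan for Theorem~\ref{main}. To a disk $B$ we attach a number $N(B)$,
the modulus of the mean of $h_z$ plus its standard deviation. Halving the disk
lowers $N$ by a quarter of the deviation, up to an error controlled by the
distance from $\overline{h_{\bar z}}$ to the holomorphic functions
(Lemma~\ref{halving}). The equation supplies holomorphic functions, namely the
multiples $c\,\varphi$, and
\begin{equation}\label{identity}
\overline{h_{\bar z}}-c\,\varphi=\overline{h_{\bar z}}\,(1-c\,h_z).
\end{equation}
For the right constant $c$ the gain exceeds the error whenever $N$ is large
(Proposition~\ref{step}). Thus $N$ stays bounded as the disks shrink.

The ingredients have well-known sources. With $c=1/\lambda$,
identity~\eqref{identity} is the one that yields quasiregularity
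in~\cite[\S4]{IKO}. Comparison with a harmonic replacement on shrinking disks is
the method of Morrey and Campanato, see~\cite{Ca}. The idea that a Lipschitz bound
requires a good comparison only where the gradient is large is due to Chipot and
Evans~\cite{CE}. Means and deviations are also followed across scales by
De~Philippis, Hirsch and Nahon~\cite{DHN} in Bernoulli problems, where the error
is controlled by the measure of a zero set. What we add is that~\eqref{identity},
read in $\LL^2$, reduces the theorem to the single inequality~\eqref{maxprin}.

\section{Preliminaries}

Throughout, $f=h_z$ and $g=\overline{h_{\bar z}}$. Given a disk $B=B(a,r)$, we
write $B'=B(a,r/2)$ and use the normalized norm
$\norm{u}_B^2=\abs{B}^{-1}\iint_B\abs{u}^2$. Put
\[
m_B=\frac1{\abs{B}}\iint_B f,\qquad \sigma_B=\norm{f-m_B}_B,\qquad
N(B)=\abs{m_B}+\sigma_B .
\]
For any constant $b\in\C$ we have $\norm{f-b}_B^2=\abs{m_B-b}^2+\sigma_B^2$, and
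therefore
\begin{equation}\label{compare}
N(B)\le\abs{b}+\sqrt2\,\norm{f-b}_B .
\end{equation}

We rely on two textbook facts. The first is the Dirichlet principle: every
$h\in\W^{1,2}(B)$ can be written as $h=H+w$ with $H\in\W^{1,2}(B)$ harmonic and
$w\in\W^{1,2}_\circ(B)$, the closure of $\mathscr C^\infty_\circ(B)$. The second
is that for such $w$ and every holomorphic $\Psi\in\LL^2(B)$,
\begin{equation}\label{parts}
\norm{w_z}_B=\norm{w_{\bar z}}_B,\qquad
\iint_B w_z\,\overline{\Psi}=0=\iint_B w_{\bar z}\,\Psi .
\end{equation}
To check~\eqref{parts}, integrate by parts for $w\in\mathscr C^\infty_\circ(B)$
and pass to the limit.

No equation is assumed in the next lemma.

\begin{lemma}\label{halving}
If $h\in\W^{1,2}(B)$ and $\psi\in\LL^2(B)$ is holomorphic, then
\[
N(B')\le N(B)-\tfrac14\,\sigma_B+2\sqrt2\,\norm{g-\psi}_B .
\]
\end{lemma}

\begin{proof}
Write $h=H+w$ as above. The functions $F=H_z-m_B$ and
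$G=\overline{H_{\bar z}}-\psi$ are holomorphic and lie in $\LL^2(B)$.
By~\eqref{parts}, both sums
\[
f-m_B=F+w_z,\qquad g-\psi=G+\overline{w_{\bar z}}
\]
are orthogonal, and so
\begin{equation}\label{pyth}
\norm{F}_B\le\sigma_B,\qquad
\norm{w_z}_B=\norm{w_{\bar z}}_B\le\norm{g-\psi}_B .
\end{equation}
Since $f-m_B$ and $w_z$ have mean zero on $B$, so does $F$. Thus the Taylor
series of $F$ contains only the powers $(z-a)^n$ with $n\ge1$. These are
orthogonal on $B$ and on $B'$, and $\norm{(z-a)^n}_{B'}=2^{-n}\norm{(z-a)^n}_B$.
Hence $\norm{F}_{B'}\le\frac12\norm{F}_B$. Also $\norm{w_z}_{B'}\le2\norm{w_z}_B$,
because $\abs{B}=4\abs{B'}$. Now~\eqref{compare}, applied to $B'$ with $b=m_B$,
and~\eqref{pyth} give
\[
N(B')\le\abs{m_B}+\sqrt2\,\norm{F+w_z}_{B'}
\le\abs{m_B}+\tfrac1{\sqrt2}\,\sigma_B+2\sqrt2\,\norm{g-\psi}_B .
\]
It remains to note that $1/\sqrt2<3/4$.
\end{proof}

\section{Lipschitz continuity, proof of Theorem~\ref{main}}

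\begin{proposition}\label{step}
Let $h\in\W^{1,2}(B)$. If $\varphi=fg$ is holomorphic and $\abs{g}\le M$ a.e.\ in
$B$, then
\begin{equation}\label{maxprin}
N(B')\le\max\{N(B),\,16M\}.
\end{equation}
\end{proposition}

\begin{proof}
Abbreviate $m=m_B$, $\sigma=\sigma_B$, $N=N(B)$. If $N=0$, then $f=0$ a.e.\ in
$B$ and $N(B')=0$. Otherwise let $c=\overline m/\norm{f}_B^2$. Expanding the
square and using~\eqref{compare} with $b=0$, we find
\[
\norm{1-cf}_B^2=1-\frac{\abs{m}^2}{\norm{f}_B^2}
=\frac{\sigma^2}{\norm{f}_B^2}\le\frac{2\sigma^2}{N^2}.
\]
The function $\psi=c\,\varphi$ is holomorphic, and it lies in $\LL^2(B)$ since
$\abs{\varphi}\le M\abs{f}$. From $g-\psi=g\,(1-cf)$ we get
$\norm{g-\psi}_B\le\sqrt2\,M\sigma/N$. Lemma~\ref{halving} now yields
\[
N(B')\le N-\frac{\sigma}{4}+\frac{4M\sigma}{N}=(1-t)\,N+t\cdot16M,
\qquad t=\frac{\sigma}{4N}.
\]
As $0\le t\le1$, this implies~\eqref{maxprin}.
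\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition $J_h\ge0$ means that $\abs{g}\le\abs{f}$. Thus almost every
$a\in\X$ is a Lebesgue point of $f$ at which $\abs{Dh(a)}\le2\abs{f(a)}$. Fix such
a point, and set
\[
R=\dist(a,\partial\X),\qquad
K=\frac{9\,\norm{Dh}_{\LL^2(\X)}}{\sqrt\pi\,R},\qquad
B_k=B(a,2^{-k}R/9).
\]
By~\eqref{compare}, $N(B_0)\le\sqrt2\,\norm{f}_{B_0}\le\norm{Dh}_{B_0}\le K$.
Next, $\abs{g}^2\le\abs{\varphi}\le\frac14\abs{Dh}^2$ a.e. The mean value property
of $\varphi$ on the disk $B(z,8R/9)\subset\X$ therefore shows that
\[
\abs{g(z)}^2\le\abs{\varphi(z)}
\le\frac{\norm{Dh}_{\LL^2(\X)}^2}{4\pi\,(8R/9)^2}=\Big(\frac{K}{16}\Big)^2
\qquad\text{for a.e. }z\in B_0 .
\]
So Proposition~\ref{step} applies to every $B_k$ with $M=K/16$, and by induction
$N(B_k)\le K$ for all $k\ge0$. Hence
\[
\abs{Dh(a)}\le2\abs{f(a)}=2\lim_{k\to\infty}\abs{m_{B_k}}\le2K .
\]
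This proves~\eqref{bound}, since $18/\sqrt\pi<11$. Finally, a Hopf deformation is
continuous and satisfies the hypotheses of the theorem. Its gradient is thus
locally bounded, and so it is locally Lipschitz.
\end{proof}

\section{General equations, proof of Theorem~\ref{general}}

\begin{proof}
We have $\abs{g}\le M$ a.e. This follows from the equation where $\abs{f}>M$, and
from $J_h\ge0$ elsewhere. Let $B=B(a,r)\subset\X$, and abbreviate $m$, $\sigma$,
$N$ as before. We claim that
\begin{equation}\label{dini}
N(B')\le\max\{N,\,37M\}+3\,\omega(r).
\end{equation}

\textbf{Case 1.} $\abs{m}\ge25M$. For the constant $\psi=\overline{\HH(a,m)}$ we
have
\[
\abs{g-\psi}\le\omega(r)+\tfrac1{12}\abs{f-m}\qquad\text{a.e. in }B.
\]
Indeed, where $\abs{f}>M$ this follows from~\eqref{structure}, while elsewhere
$\abs{g-\psi}\le2M$ and $\abs{f-m}\ge24M$. Thus
$\norm{g-\psi}_B\le\omega(r)+\sigma/12$. Since $2\sqrt2<3$, Lemma~\ref{halving}
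gives $N(B')\le N+3\,\omega(r)$.

\textbf{Case 2.} $\abs{m}<25M$. Lemma~\ref{halving} with $\psi=0$ gives
\[
N(B')\le\abs{m}+\tfrac34\sigma+3M=\tfrac34N+\tfrac14\big(\abs{m}+12M\big)
\le\max\{N,\,37M\}.
\]

This establishes~\eqref{dini}. If $a$ is a Lebesgue point of $f$, iteration
of~\eqref{dini} together with~\eqref{compare} leads to
\[
\abs{f(a)}\le\max\Big\{\frac{\norm{Dh}_{\LL^2(\X)}}{\sqrt\pi\,r},\;37M\Big\}
+3\sum_{k=0}^\infty\omega(2^{-k}r).
\]
The series converges by the assumptions on $\omega$. Hence $Dh$ is locally
bounded.
\end{proof}

\section{An open question}

The best constant in~\eqref{bound} is at most $18/\sqrt\pi$. It is at least
$1/\sqrt\pi$, as the identity mapping of a disk shows. For harmonic $h$ the
smaller value is the correct one, because $\abs{Dh}^2$ is subharmonic. Our
argument does not decide whether this persists.

\begin{question}
Under the hypotheses of Theorem~\ref{main}, does $\abs{Dh}^2$ agree almost
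everywhere with a subharmonic function?
\end{question}

\end{document}
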